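# The $sl_2$ loop algebra symmetry determines the XXZ chain at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The XXZ chain with $\Delta=(q+q^{-1})/2$ is known to have an $sl_2$ loop algebra symmetry when $q^{2N}=1$. We prove, for every root of unity $q\neq\pm1$, that the only finite-range Hamiltonians on a long ring with this symmetry are the linear combinations of the local charges of the six-vertex model. The same conclusion follows from the degeneracy of a single multiplet, that of the ferromagnetic state.

## I. Introduction

The spectrum of the XXZ chain

$$H=\frac12\sum_{x=1}^L\left(\sigma^x_x\sigma^x_{x+1}+\sigma^y_x\sigma^y_{x+1}+\Delta\,\sigma^z_x\sigma^z_{x+1}\right)\tag{1.1}$$

has large degeneracies when

$$\Delta=\tfrac12(q+q^{-1}),\qquad q^{2N}=1 .\tag{1.2}$$

Throughout, $q^2$ is a primitive $N$th root of unity and $N\ge2$. Building on the work of Pasquier and Saleur [2], Deguchi, Fabricius and McCoy [1] traced these degeneracies to four operators $S^{\pm(N)}$, $T^{\pm(N)}$. In the sector $S^z\equiv0\pmod N$ these commute with (1.1) and generate the loop algebra of $sl_2$.

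The multiplets were analysed in [3,4], and the symmetry was extended to other vertex models in [5]. Twisted chains were treated in [6,7]. In particular, Korff [7] showed that a suitable twist preserves a Borel subalgebra in every sector. Recent work has studied the exponential degeneracy at the ferromagnetic energy [8] and constructed a related Onsager symmetry [9].

All of these results start from an integrable model and find its symmetry. They leave open whether the symmetry, or at least the degeneracy, can survive disorder or couplings that break integrability. Smaller families of degenerate states do survive, as quantum scars [10,11]. The closest converse known to us is due to Chatterjee, Pace and Shao [12,13]. At the free fermion point $\Delta=0$ they classified the local Hamiltonians that commute with two local charges generating the Onsager algebra. In the continuum, a related idea is Feigin and Frenkel's description of local integrals of motion as the commutant of screening operators [14].

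Here we turn the theorem of [1] into an equivalence for every $N$, by finding all finite-range Hamiltonians with the loop symmetry. They are the combinations of the identity and the local charges of the six-vertex model. Neither translation invariance nor hermiticity is assumed. The conclusion also follows from either of two much weaker hypotheses:

- the Hamiltonian is Hermitian, conserves $S^z$, and commutes with the one generator $S^{+(N)}$;
- the multiplet of the ferromagnetic state is degenerate.

Section II illustrates the result with free fermions. Section III states and proves it for general $N$, apart from two steps that need a separate argument at $N=2$. These are supplied in Sec. IV by Jordan–Wigner methods. Section V discusses the hypotheses, and the Appendix establishes the properties of the charges that we use.

## II. The free fermion example

At $\Delta=0$ the chain (1.1) is a system of free fermions $\eta_p$ of energy $2\cos p$ [15]. The degeneracies of [1] arise because a pair of momenta $p$, $\pi-p$ costs no energy. Consider a general translation invariant quadratic Hamiltonian of range $r$,

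$$X=\sum_p\epsilon(p)\,\eta_p^\dagger\eta_p,\qquad \epsilon(p)=\sum_{|d|<r}\tau_d\,e^{ipd}.\tag{2.1}$$

On a long ring the pairs still cost no energy exactly when $\epsilon(p)+\epsilon(\pi-p)=0$, that is, when

$$\tau_0=0,\qquad \tau_{-d}=(-1)^{d-1}\tau_d .\tag{2.2}$$

There is therefore one solution for each hopping distance: $\cos p,\ \sin2p,\ \cos3p,\dots$

We will show that this count is correct for every $N$, even when arbitrary interactions and position dependent couplings are allowed. The main step is to prove that a symmetric Hamiltonian is determined by its one-body terms. The sign rule in (2.2) then reappears for the longest hop.

## III. The Hamiltonians with loop algebra symmetry for general $N$

We call an up spin a particle and write $n_x=\sigma_x^+\sigma_x^-$. For $A\subset\{1,\dots,L\}$, let $|A\rangle$ be the state with particles on $A$. Let $\Omega=|\emptyset\rangle$, and let $\mathcal H_n$ be the $n$-particle space. Put

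$$s(J,A)=\sum_{x\in J,\ y\in A}\operatorname{sgn}(x-y).$$

The divided powers of [1] are

$$S^{\pm(a)}=\sum_{|J|=a}\ \prod_{x\in J}\sigma_x^\pm\ \prod_{y\notin J}q^{\,s(J,\{y\})\,\sigma^z_y/2},\tag{3.1}$$

and $T^{\pm(a)}$ is obtained by $q\to q^{-1}$. Thus $T^{-(N)}$ is the adjoint of $S^{+(N)}$. A *word* is a product of factors $S^{+(N)}$ and $T^{-(N)}$, and its *length* is the number of factors.

Fix $j\in\{0,\dots,N-1\}$ and define a sector, a twist and a twisted shift by

$$\mathcal S_j=\bigoplus_{n\equiv j\ (\mathrm{mod}\ N)}\mathcal H_n,\qquad \kappa=q^{L-2j},\qquad \Pi|A\rangle=\kappa^{[L\in A]}\,|A+1\rangle .\tag{3.2}$$

Here sites are taken modulo $L$, and $[L\in A]$ is $1$ if $L\in A$ and $0$ otherwise. On $\mathcal S_j$ we have $q^{-2S^z}=\kappa$. The sector $S^z\equiv0\pmod N$ of [1] has $\kappa=1$.

To define the charges, set

$$e_x=\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+-q^{-1}n_x(1-n_{x+1})-q\,(1-n_x)n_{x+1}\tag{3.3}$$

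for $x<L$, and $e_L=\Pi e_{L-1}\Pi^{-1}$. For a proper subset $I$ of the $L$ bonds, let $e_I$ be the product of the $e_x$ with $x\in I$, where $e_x$ stands to the left of $e_{x+1}$ when both occur. Then put

$$\mathcal T(\lambda)=\sum_I\lambda^{|I|}e_I,\qquad \log\mathcal T(\lambda)=\sum_{k\ge2}\lambda^{k-1}Q_k .\tag{3.4}$$

Up to a shift and terms of order $\lambda^L$, $\mathcal T$ is the six-vertex transfer matrix with twist $\kappa$ (see the Appendix). So the $Q_k$ are the usual local charges. In particular $Q_2$ is $H-L\Delta/2$ with that twist.

Every operator has a unique expansion

$$X=\sum_{C,C'}X_{C,C'}\prod_{x\in C}\sigma^+_x\prod_{y\in C'}\sigma^-_y .\tag{3.5}$$

It has *range at most $r$* if, in each nonzero term, $C\cup C'$ lies within $r$ consecutive sites of the ring. A term with $|C|=|C'|=n$ is an *$n$-body term*. From now on

$$r\ge2,\qquad L\ge 3N(r+1)^2 .\tag{3.6}$$

**Theorem 1.** *Let $X$ have range at most $r$ and commute with $S^z$. The following are equivalent.*

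*(a) $X$ is a linear combination of $1,Q_2,\dots,Q_r$.*

*(b) $X$ commutes with $S^{+(N)}$ and $T^{-(N)}$ on $\mathcal S_j$.*

*(c) $Xw\xi=wX\xi$ for every $\xi\in\mathcal H_j$ and every word $w$ of length at most $4(r+1)^2$.*

*If $X$ is Hermitian, it suffices in (b) that $X$ commute with $S^{+(N)}$.*

**Corollary.** *If $\kappa=\pm1$, the operators of range at most $r$ that commute with $S^z$ and, on $\mathcal S_j$, with all four generators $S^{\pm(N)},T^{\pm(N)}$ are exactly those in (a). If $\kappa\ne\pm1$, they are the multiples of the identity.*

For $j=0$, condition (c) only says that the states $w\Omega$ in a finite list have the same energy. The number of these states is bounded independently of $L$.

Let $M$ be the span of all the states $w\Omega$. It lies in the loop algebra multiplet of the ferromagnetic state. For this space we can also drop the conservation of $S^z$.

**Theorem 2.** *Let $N$ divide $L$, let $j=0$, and let $X$ be any operator of range at most $r$. Then $M$ lies in an eigenspace of $X$ if and only if $X$ is a linear combination of $1,Q_2,\dots,Q_r$.*

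The implication (a)⇒(b) is the symmetry of [1,7], and we rederive it in the Appendix. The implication (b)⇒(c) is immediate, and the statement about Hermitian $X$ follows by taking adjoints. The rest of this section proves (c)⇒(a), the Corollary and Theorem 2.

### A. Matrix elements of the generators

Use the basis $|A)=q^{-\sum_{x\in A}x}|A\rangle$, with dual basis $(A|$. In (3.1), insert $\sigma^z_y=2n_y-1$ and $\sum_{y\notin J}s(J,\{y\})=\sum_{x\in J}(2x-L-1)$. This shows that $S^{+(a)}$ and $T^{-(a)}$ are nonzero multiples of the operators

$$E^{(a)}|A)=\sum_{\substack{|J|=a\\ J\cap A=\emptyset}}q^{s(J,A)}|A\cup J),\qquad F^{(a)}|A)=\sum_{\substack{|J|=a\\ J\subset A}}q^{-s(J,A\setminus J)}|A\setminus J).\tag{3.7}$$

These formulas involve only the order of the sites, so they make sense on any interval.

In this basis $\Pi|A)=q^{|A|-2j[L\in A]}|A+1)$. For disjoint $J$ and $A$ we also have

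$$s(J+1,A+1)=s(J,A)-2|A|\,[L\in J]+2|J|\,[L\in A].$$

Since $q^{2|A|}=q^{2j}$ on $\mathcal S_j$, it follows that

$$\Pi E^{(N)}=q^NE^{(N)}\Pi,\qquad \Pi F^{(N)}=q^NF^{(N)}\Pi\qquad\text{on }\mathcal S_j .\tag{3.8}$$

For a sequence $\mathbf a=(a_1,\dots,a_p)$ of nonnegative integers, put

$$W(\mathbf a)=E^{(a_1)}F^{(a_2)}E^{(a_3)}\cdots,\qquad \deg\mathbf a=a_2+a_4+\cdots .$$

At our root of unity the Gaussian binomial $\left[{Nm\atop N}\right]$ equals $\pm m$. Hence $(E^{(N)})^m=\pm m!\,E^{(Nm)}$, and likewise for $F$. So $W(N\mathbf a)$ is a nonzero multiple of a word of length $\sum_ia_i$.

We need two properties of these products.

**Polynomiality.** Fix the relative order of the points of $A$ and $B$, including any coincidences. Then $(B|W(\mathbf a)|A)$ is a polynomial of total degree at most $\deg\mathbf a$ in their positions.

To see this, expand each factor by (3.7). A site outside $A\cup B$ that is filled at some stage must later be emptied by a factor $F$. Each term therefore involves at most $\deg\mathbf a$ such sites, and its weight depends only on the order of the sites involved. Summing over the positions of the extra sites gives products $\prod_i\binom{g_i}{m_i}$, where the $g_i$ are the lengths of the gaps of $A\cup B$ and $\sum m_i\le\deg\mathbf a$.

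**Factorization.** Cut the chain into two intervals. Then

$$(B_1\cup B_2|W(\mathbf a)|A_1\cup A_2)=\sum_{\mathbf b+\mathbf c=\mathbf a}q^{\nu}\,(B_1|W(\mathbf b)|A_1)\,(B_2|W(\mathbf c)|A_2),\tag{3.9}$$

where the integer $\nu$ depends only on $\mathbf b,\mathbf c,|A_1|,|A_2|$. This follows from

$$s(J,A)=s(J_1,A_1)+s(J_2,A_2)+|J_2||A_1|-|J_1||A_2| .$$

### B. Proof that the divided powers generate all states

The first lemma is a quantitative form of a familiar cyclicity property (compare [16]).

**Lemma 1.** *On a chain of $\ell$ sites, the $n$-particle space is spanned by vectors $W(\mathbf a)|\emptyset)$ with $\deg\mathbf a\le n(\ell-1)$.*

*Proof for $N\ge3$.* Write $E=E^{(1)}=\sum_xc_x^\dagger$ and $F=F^{(1)}=\sum_xc_x$, where $c_x^\dagger$ and $c_x$ are the terms of (3.7) with $J=\{x\}$. They satisfy

$$c_yc_x^\dagger=q^{2\operatorname{sgn}(x-y)}c_x^\dagger c_y\quad(x\ne y),\qquad c_x^\dagger c_x=1-c_xc_x^\dagger=n_x .\tag{3.10}$$

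Therefore

$$FE-q^{-2}EF=\sum_x(1-n_x-q^{-2}n_x)+(q^2-q^{-2})K,\qquad K=\sum_{x>y}c_x^\dagger c_y .$$

Since $q^4\ne1$, the operator $K$ is a combination of $FE$, $EF$ and $1$ on each space of fixed particle number.

Call $\sum_{x\in A}x$ the height of $A$. Both $E$ and $K$ raise the height. The parts that raise it by exactly one are $c_1^\dagger$ and $K_1=\sum_xc_{x+1}^\dagger c_x$.

Let $f_x^\dagger$ be the Jordan–Wigner fermions in the basis $|A)$. Then $K_1=\sum_xf^\dagger_{x+1}f_x$, and $c_1^\dagger=q^{-m}f_1^\dagger$ on $m$-particle states. Since $[K_1,f_x^\dagger]=f_{x+1}^\dagger$,

$$|A)=\pm\prod_{x\in A}\left((\operatorname{ad}K_1)^{x-1}f_1^\dagger\right)|\emptyset).$$

On the right, replace $f_1^\dagger$ by $E$ and $K_1$ by $K$. The result is a nonzero multiple of $|A)$ plus states of greater height. By triangularity, these vectors span the $n$-particle space. Each contains $\sum_{x\in A}(x-1)\le n(\ell-1)$ factors $K$, and each $K$ contributes at most one $F$. ∎

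The case $N=2$ is proved in Sec. IV A.

### C. Proof that the words detect every cluster

Call a set *$\rho$-sparse* if any two of its points are at distance at least $\rho$ on the ring. An example is

$$Y_\rho=\{L-\rho,\ L-2\rho,\ \dots,\ L-j\rho\},$$

which is empty if $j=0$. We write $\langle C,G,Y|$ for $\langle C\cup G\cup Y|$ and extend this notation linearly in the first entry.

**Lemma 2.** *Let $\langle\varphi|\neq0$ be a combination of states $\langle C|$ with $C\subset[1,\ell]$ and $|C|=n\ge1$. Put $D=Nn(\ell-1)$. Suppose that $\ell'\ge\ell$, $\rho\ge1$ and*

$$L\ge\ell'+(N-1)n\rho+D+N\rho .\tag{3.11}$$

*Then there are a sequence $\mathbf a$ and a set $G\subset[\ell'+\rho,\ L-N\rho]$ such that $G\cup Y_\rho$ is $\rho$-sparse,*

$$\deg(N\mathbf a)\le D,\qquad \sum_ia_i\le n(2\ell-1),$$

*and*

$$\langle\varphi,G,Y_\rho|\,W(N\mathbf a)\,|Y_\rho\rangle\ne0 .\tag{3.12}$$

The proof uses the multiplicativity of leading monomials, an idea that comes from Feigin's homomorphism [17] and the string parametrization [18]. We apply it to $N$ copies of $\varphi$. This makes every exponent a multiple of $N$, so that the product of divided powers becomes a word in the loop generators.

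*Proof.* On the interval $[1,\ell]$ put $f(\mathbf b)=\langle\varphi|W(\mathbf b)|\emptyset)$. By Lemma 1, for $p$ large enough, $f(\mathbf b)\ne0$ for some $\mathbf b\in\mathbb Z_{\ge0}^p$ with $\deg\mathbf b\le n(\ell-1)$.

Order $\mathbb Z_{\ge0}^p$ first by $\deg$ and then lexicographically. This is a well-ordering compatible with addition, and $\mathbf 0$ is its least element. Let $\mathbf a$ be the least sequence with $f(\mathbf a)\ne0$. Then $\deg\mathbf a\le n(\ell-1)$. Counting particles gives $\sum a_i=2\deg\mathbf a+n\le n(2\ell-1)$.

Expand $\varphi$ in the basis $(C|$, and place a copy of it, with the same coefficients, on each of the first $N$ blocks of $\ell$ sites. By (3.11) these blocks lie to the left of $Y_\rho$. Repeated use of (3.9) gives

$$\big(\varphi^{\otimes N},Y_\rho\big|W(N\mathbf a)\big|Y_\rho\big)=\sum q^{\nu}f(\mathbf b_1)\cdots f(\mathbf b_N)\,(Y_\rho|W(\mathbf c)|Y_\rho).$$

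The sum runs over $\mathbf b_1+\dots+\mathbf b_N+\mathbf c=N\mathbf a$, and the last factor refers to the remaining interval. In a nonzero term every $\mathbf b_i$ is at least $\mathbf a$. This forces $\mathbf b_i=\mathbf a$ and $\mathbf c=\mathbf 0$. The sum is therefore $q^\nu f(\mathbf a)^N\ne0$.

Now keep the first copy of $\varphi$. Replace the others by an arbitrary set $G=\{g_1<\dots<g_{(N-1)n}\}$ lying to the right of $\ell$ and to the left of $Y_\rho$. The amplitude

$$P(G)=(\varphi,G,Y_\rho|W(N\mathbf a)|Y_\rho)$$

is a polynomial of total degree at most $D$ in the $g_i$. We have just shown that a linear combination of its values is nonzero, so $P\neq0$.

By Newton's interpolation formula, $P$ cannot vanish at all the points

$$g_i=\ell'+i\rho+k_1+\dots+k_i,\qquad k_i\ge0,\qquad \sum_ik_i\le D .$$

By (3.11), each of these sets $G$ has the required position and spacing. ∎

### D. Proof that the one-body terms determine $X$

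For $\rho\le r+1$, let $\mathcal K_\rho$ be the space of operators of range at most $\rho$ that commute with $S^z$ and satisfy (c). By (3.8), conjugation by $\Pi$ preserves $\mathcal K_\rho$.

**Lemma 3.** *An operator $X$ vanishes in each of the following cases.*

*(i) $X\in\mathcal K_{r+1}$, and $X$ has no constant or one-body terms.*

*(ii) $j=0$, and $X$ has range at most $r+1$, raises the particle number by a fixed amount $m\ge1$, and annihilates $M$.*

*Proof.* Put $\rho=r+1$. In both cases every term of (3.5) has $|C|\ge2$ and $|C'|\ge1$. In case (ii) this is because $X\Omega=0$.

In both cases we also have

$$Xw|Y_\rho\rangle=0\quad\text{for all words $w$ of length at most }4\rho^2 .\tag{3.13}$$

In case (ii) this is part of the hypothesis. In case (i) it follows from (c), because $X$ annihilates the sparse state $|Y_\rho\rangle$.

Suppose $X\ne0$. Choose a nonzero term for which $n=|C'|$ is minimal, and call its set of created particles $B$. The hypotheses are invariant under conjugation by $\Pi$, so we may assume that the site $\rho$ belongs to $B$. Then

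$$\langle\varphi|=\sum_{C'}X_{B,C'}\langle C'|$$

is a nonzero $n$-particle covector on $[1,2\rho-1]$, and $n\le\rho$.

Apply Lemma 2 with $\ell=\ell'=2\rho-1$. The right side of (3.11) is at most $3N\rho^2\le L$, and the resulting word has length at most $4\rho^2$.

A term of $X$ acts nontrivially on $\langle B,G,Y_\rho|$ only if $C\subset B\cup G\cup Y_\rho$. The set $C$ has at least two points and lies within $\rho$ consecutive sites, so $C\subset B$. The minimality of $n$ then gives $C=B$. Hence

$$\langle B,G,Y_\rho|X=\langle\varphi,G,Y_\rho| ,$$

and (3.12) contradicts (3.13). ∎

### E. Proof of translation invariance

The operator $\Pi^L$ is a scalar on each $\mathcal H_n$. So $\mathcal K_r$ is spanned by operators with $\Pi X\Pi^{-1}=\zeta X$, where $\zeta^L=1$. We show that $X=0$ when $\zeta\ne1$.

Such an $X$ has no constant term. For $|d|<r$ and $1\le x,\,x+d\le L$, its coefficient of $\sigma_x^+\sigma_{x+d}^-$ has the form $\zeta^{-x}\tau_d$. Suppose some $\tau_d\neq0$. Apply Lemma 2 with

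$$\langle\varphi|=\sum_d\tau_d\langle\{r+d\}|,\qquad \ell=2r-1,\qquad\rho=r,\qquad D=N(2r-2),\qquad \ell'=2r+2D .$$

Condition (3.11) becomes $L\ge r+8Nr-6N$, which follows from (3.6). We obtain a set $G$ and a multiple $w=W(N\mathbf a)$ of a word of length at most $4r-3$. Write $Y=Y_r$.

For $r\le x\le r+2D+1$, the set $\{x\}\cup G\cup Y$ is $r$-sparse. Only one-body terms of $X$ therefore contribute to the identity

$$\langle x,G,Y|Xw|Y\rangle-\langle x,G,Y|wX|Y\rangle=0 .\tag{3.14}$$

The terms that act on the particle at $x$ give $\zeta^{-x}q^{-x}P(x)$, where

$$P(x)=q^x\sum_d\tau_d\langle x+d,G,Y|w|Y\rangle .$$

All the other terms act on a point of $G$ or $Y$, with coefficients independent of $x$. Write their sum as $q^{-x}\tilde P(x)$.

In each amplitude the first particle lies in $[1,\ell']$ and all the other points lie to the right of $\ell'$. By polynomiality, $P$ and $\tilde P$ are polynomials of degree at most $D$. Thus (3.14) says that

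$$\zeta^{-x}P(x)+\tilde P(x)=0$$

at $2D+2$ consecutive integers.

The functions $x^i\zeta^{-x}$ and $x^i$, for $0\le i\le D$, form a basis of solutions of a linear recurrence of order $2D+2$. They are therefore independent on those integers, and $P=0$. But $P(r)\ne0$ by (3.12).

Hence all $\tau_d$ vanish, and $X=0$ by Lemma 3. We conclude that every element of $\mathcal K_r$ commutes with $\Pi$.

### F. Proof of (c)⇒(a)

Let $X\in\mathcal K_r$, and subtract its constant term. Write $\tau_d$ for the coefficient of $\sigma_x^+\sigma_{x+d}^-$, and put $\epsilon(u)=\sum_d\tau_du^d$.

Since $Q_2$ satisfies (b), the commutator $[X,Q_2]$ belongs to $\mathcal K_{r+1}$. It annihilates $\Omega$. It also annihilates $\mathcal H_1$, because there both operators commute with $\Pi$, whose spectrum on $\mathcal H_1$ is simple. Lemma 3 gives

$$[X,Q_2]=0 .\tag{3.15}$$

The translation invariant coefficients of $X$ and $Q_2$ define operators on functions $\psi(x_1,x_2)$, with $x_1<x_2$ on the infinite line. Equation (3.15) is a set of relations among the coefficients in an interval of fewer than $L$ sites, so it also holds on the line.

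Let $\psi$ be an eigenfunction of $Q_2$ that is a combination of $u^{x_1}v^{x_2}$ and $v^{x_1}u^{x_2}$, with $uv\ne-1$. We claim that

$$X\psi=\big(\epsilon(u)+\epsilon(v)\big)\psi .\tag{3.16}$$

By (3.15), the difference of the two sides satisfies the same eigenvalue equation as $\psi$. It has the form $(uv)^{x_1}g(x_2-x_1)$, and $g(m)=0$ for $m\ge r$. The eigenvalue equation at separation $m\ge2$ is a linear relation among $g(m-1)$, $g(m)$ and $g(m+1)$, in which $g(m-1)$ has the coefficient $1+uv\ne0$. Descending induction gives $g=0$, which proves (3.16).

Now suppose that some $\tau_d$ with $d\ne0$ is nonzero, and let $t$ be the largest such $|d|$. We claim that

$$\tau_{-t}=(-1)^{t-1}\tau_t .\tag{3.17}$$

For $N=2$ this is proved in Sec. IV B. For $N\ge3$ we have $\Delta\ne0$. The function

$$\psi=(uv)^{x_1}v^{x_2-x_1-1},\qquad uv=2\Delta v-1,$$

is then Bethe's two-particle bound state, an eigenfunction of $Q_2$ with $uv\neq-1$.

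Let $v\to0$. Every value of $\psi$ stays bounded, and $\psi(0,1)=1$. Since $X$ has finite range, $(X\psi)(0,1)$ stays bounded. By (3.16), so does $\epsilon(u)+\epsilon(v)$. But $u\sim-1/v$, so

$$\epsilon(u)+\epsilon(v)=\big((-1)^t\tau_t+\tau_{-t}\big)v^{-t}+O(v^{1-t}).$$

This proves (3.17).

The charge $Q_{t+1}$ lies in $\mathcal K_r$, has hops of length at most $t$, and has $\tau_t=1/t$ (see the Appendix). Subtract a multiple of it from $X$ to make $\tau_t=0$. By (3.17) applied to the difference, $\tau_{-t}$ then vanishes too. After finitely many such steps, the only one-body term left is $\tau_0\sum_xn_x$.

Finally, choose a set $G$ of $N$ sites, disjoint from $Y_r$, such that $G\cup Y_r$ is $r$-sparse. Condition (c) gives

$$0=\langle G,Y_r|\,[X,S^{+(N)}]\,|Y_r\rangle=N\tau_0\,\langle G,Y_r|S^{+(N)}|Y_r\rangle .$$

The last matrix element is a phase, so $\tau_0=0$. By Lemma 3, what remains of $X$ is zero. This proves Theorem 1. ∎

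### G. Proof of the Corollary and of Theorem 2

Replacing $q$ by $q^{-1}$ turns $S^{+(N)},T^{-(N)}$ into $T^{+(N)},S^{-(N)}$, and turns $\kappa$ into $\kappa^{-1}$. If $\kappa=\pm1$, the charges are unchanged by this replacement (see the Appendix). They therefore commute with all four generators, and Theorem 1 gives the first statement of the Corollary.

If $\kappa\ne\pm1$, Theorem 1 for $q$ and for $q^{-1}$ shows that $X$ commutes with both twisted shifts. It then commutes with their ratio $\kappa^{2n_L}$, hence with $n_L$, and by translation with every $n_x$. So $X$ has no hopping terms, and (a) forces it to be a scalar. This proves the Corollary.

We turn to Theorem 2. The $Q_k$ annihilate $\Omega$ and satisfy (b), so they annihilate $M$.

Conversely, suppose that $X$ annihilates $M$ after a constant has been subtracted. Write $X=\sum_mX_m$, where $X_m$ changes the particle number by $m$. The space $M$ is spanned by states of definite particle number, so each $X_m$ annihilates it. Theorem 1 applies to $X_0$, and Lemma 3(ii) gives $X_m=0$ for $m>0$.

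Spin inversion $R$ exchanges $S^{+(N)}$ and $T^{-(N)}$. The state $R\Omega$ is a nonzero multiple of $(S^{+(N)})^{L/N}\Omega$, so $RM=M$. Applying Lemma 3(ii) to $RX_mR$ gives $X_m=0$ for $m<0$. ∎

## IV. A Jordan–Wigner treatment of $N=2$

Here $q^2=-1$ and $\Delta=0$. The operator $K$ of Sec. III B and the bound state of Sec. III F are no longer available, and we replace them with free fermion arguments.

### A. Proof of Lemma 1

When $q^2=-1$, the operators $c_x$ and $c_x^\dagger$ obey canonical anticommutation relations. From (3.7),

$$E^{(2)}=q\sum_{x<y}c_x^\dagger c_y^\dagger,\qquad F^{(2)}=q^{-1}\sum_{x<y}c_yc_x .\tag{4.1}$$

For a function $h$ on $[1,\ell]$, write

$$c^\dagger(h)=\sum_xh(x)c_x^\dagger,\qquad c(h)=\sum_xh(x)c_x,\qquad(\Gamma h)(x)=\sum_y\operatorname{sgn}(x-y)h(y).$$

Then

$$[E^{(2)},c(h)]=-q\,c^\dagger(\Gamma h),\qquad [F^{(2)},c^\dagger(h)]=q^{-1}c(\Gamma h).\tag{4.2}$$

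Start from $E=c^\dagger(1)$ and $F=c(1)$. Repeated use of (4.2) expresses $c^\dagger(\Gamma^k1)$ as a combination of products $W(\mathbf a)$ with $\deg\mathbf a=k$.

The map $\Gamma$ raises the degree of a polynomial by exactly one. So the functions $\Gamma^k1$ with $0\le k<\ell$ form a basis of the functions on $[1,\ell]$. Every $c_x^\dagger$ is therefore a combination of products of degree at most $\ell-1$. Applying $n$ of them to $|\emptyset)$ proves the lemma. ∎

### B. Proof of (3.17)

The function $u^{x_1}v^{x_2}-v^{x_1}u^{x_2}$ is an eigenfunction of $Q_2$ for all nonzero $u,v$. By continuity, (3.16) holds for it even when $uv=-1$.

The Laurent polynomials in $u,v$ attached to different pairs $x_1<x_2$ are linearly independent. Hence, on every two-particle function,

$$(X\psi)(x_1,x_2)=\sum_d\tau_d\big[\psi(x_1+d,x_2)+\psi(x_1,x_2+d)\big],\tag{4.3}$$

where $\psi$ is extended antisymmetrically.

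Let $\psi_0(x_1,x_2)=q^{-x_1-x_2}$ for $x_1<x_2$, and let $Y=Y_r$, which has $j\le1$ points. For a pair $B$ to the left of $Y$, (3.7) gives

$$\langle B,Y|E^{(2)}|Y\rangle=q^{-2j}\psi_0(B).$$

Take $B=\{r,r+m\}$ with $1\le m\le r$. By (c),

$$\langle B,Y|\,[X,E^{(2)}]\,|Y\rangle=0 .$$

Terms of $X$ that move the point of $Y$ contribute nothing here, because $E^{(2)}$ only adds particles. The term $\tau_0$ at that point cancels between the two orders. What remains is $(X\psi_0)(B)=0$. By (4.3), this reads

$$\sum_d\tau_d\,q^{-d}\big[\operatorname{sgn}(m-d)+\operatorname{sgn}(m+d)\big]=0 .$$

Subtracting the case $m=t$ from the case $m=t+1$ gives $\tau_tq^{-t}+\tau_{-t}q^t=0$. Since $q^2=-1$, this is (3.17). ∎

## V. Discussion

The loop symmetry of [1] was derived from the structure of the six-vertex model. Theorem 1 shows that it also determines that structure. Translation invariance, the twist and the hierarchy of charges are all consequences of the symmetry.

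Theorem 2 shows that the degeneracy itself is just as rigid. Unlike the smaller families of states in [10,11], the ferromagnetic multiplet cannot be kept as a set of degenerate scars in any finite-range Hamiltonian outside the XXZ hierarchy.

The Corollary explains why [1] needed projected generators in the other sectors. When $q^{4S^z}\ne1$, no choice of finite-range couplings that conserves $S^z$, other than a constant, commutes with the four unprojected generators.

Hermiticity is essential in the statement about one generator. By the Appendix, the operators $\sum_x\alpha_xe_x$ commute with $S^{+(N)}$ on $\mathcal S_j$ for arbitrary coefficients $\alpha_x$.

We have not determined the best bound on the range. Condition (3.6) allows $r$ of order $\sqrt{L/N}$. Products such as $Q_2^2$ are also symmetric and have range about $L/2$, so one cannot expect a linear classification beyond that scale. Intermediate ranges, and interactions that decay exponentially, are not covered by our proof.

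## Appendix: The charges and the Temperley–Lieb algebra

### 1. The transfer matrix

Regard $1+\lambda e_x$ as a $4\times4$ matrix on the sites $(x,x+1)$. With indices taken modulo $L$, consider the operator with matrix elements

$$\sum_{m_1,\dots,m_L}\ \prod_{x=1}^L\ \langle m_x,b_{x+1}|\,1+\lambda e_x\,|a_x,m_{x+1}\rangle\tag{A1}$$

from the spins $(a_x)$ to the spins $(b_x)$. Expand (A1) in $\lambda$. Each factor equal to the identity cuts the ring, so the result is $\mathcal T(\lambda)+O(\lambda^L)$.

On the other hand, (A1) is a shifted six-vertex transfer matrix with horizontal spins $m_x$. Its weights are $1$ and $\lambda$ at the vertices where $m$ does not change. They are $1-\lambda q$ and $1-\lambda q^{-1}$ at the two kinds of vertices where it does. The twist multiplies the weights $\lambda$ on the last bond by $\kappa^{\pm1}$.

The two kinds of vertices at which $m$ changes alternate around the ring, so they occur equally often. Let $e_x'$ be $e_x$ with $q$ and $q^{-1}$ exchanged in (3.3) and with $\kappa$ held fixed. It follows that $\mathcal T$ is the same whether it is built from the $e_x$ or from the $e'_x$.

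### 2. Locality and the longest hop

We use the standard locality argument [19]. Give each bond its own variable $\lambda_x$, and set to zero those that do not occur in a given monomial. Then $\mathcal T$ factorizes into commuting factors, one for each run of consecutive bonds. So only monomials supported on a single run occur in $\log\mathcal T$. For $k\le r$ this gives

$$Q_k=\sum_{m=0}^{L-1}\Pi^m\gamma_k\Pi^{-m},\tag{A2}$$

where $\gamma_k$ is a polynomial without constant term in $e_1,\dots,e_{k-1}$. The same formula holds with the $e'_x$. In particular, $Q_k$ has range at most $k$, commutes with $S^z$ and $\Pi$, and annihilates $\Omega$.

Among products of $k-1$ generators, only $e_1e_2\cdots e_{k-1}$ moves a single particle from site $k$ to site $1$. This product arises in $(\mathcal T-1)^m$ in $\binom{k-2}{m-1}$ ways. The coefficient of $\sigma_1^+\sigma_k^-$ in $Q_k$ is therefore

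$$\sum_{m=1}^{k-1}\frac{(-1)^{m-1}}m\binom{k-2}{m-1}=\int_0^1(1-z)^{k-2}\,dz=\frac1{k-1}.\tag{A3}$$

### 3. Proof of (a)⇒(b)

For $x<L$ and every $q$, the Temperley–Lieb generator $e_x$ commutes with $S^{\pm(1)}$, and $e_x'$ commutes with $T^{\pm(1)}$ [1,2]. This is a direct check on two sites. For generic $q$ the divided powers are multiples of ordinary powers, so by continuity in $q$ the same relations hold for them.

Thus $\gamma_k$ commutes with $S^{+(N)}$. By (3.8) and (A2), so does $Q_k$ on $\mathcal S_j$. The expression for $Q_k$ in terms of the $e_x'$ shows in the same way that it commutes with $T^{-(N)}$ on $\mathcal S_j$. ∎
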